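\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ho}{H}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\reg}{\mathcal O}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The linear strand of secant varieties]{The length of the linear strand of secant varieties in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine asymptotically where the linear strand ends for all higher secant varieties of a normal projective variety under embeddings of large degree. The answer is given by the least degree of a linear system of prescribed dimension on the variety. In particular, these degrees can be read off from Betti tables in every dimension, as Choe, Kwak, and Park showed for curves.
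\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a normal projective variety of dimension $n$ over $\C$, embedded by the complete linear system of a very ample line bundle $L$. For every $q\ge 1$ there is the \textit{secant variety} $\sigma_q=\sigma_q(X,L)$, which is the closure of the union of the linear spans of $q$ points of $X$. Thus $\sigma_1=X$. The ideal of $\sigma_q$ contains no forms of degree at most $q$, so its minimal free resolution begins with the \textit{linear strand} formed by the Koszul groups $K_{p,q}(\sigma_q)$. Its length is
\[\lambda_q(X,L):=\max\{p\mid K_{p,q}(\sigma_q)\ne 0\}\,.\]
One would like to express this number in terms of the intrinsic geometry of $X$ when
\[L=L_d:=dA+P\quad,\quad d\gg0\,,\]
for an ample line bundle $A$ and an arbitrary line bundle $P$. The natural candidates for the relevant invariants are the numbers
\[\gamma_q(X,A):=\min\{A^{n-1}\cdot D\mid D\text{ a Weil divisor with }h^0(\reg_X(D))\ge q+1\}\,,\]
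which for a curve $C$ form the gonality sequence $\gamma_q(C)$.

For curves the problem is solved. If $\deg L$ is large, there is the formula
\begin{align}\label{curveformula}\lambda_q(C,L)=h^0(L)-q-\gamma_q(C)\,.\end{align}
For $q=1$ this is the gonality conjecture of Green and Lazarsfeld \cite{GL}, proved by Ein and Lazarsfeld \cite{EL15}. For general $q$ it is the generalised gonality conjecture of Choe and Kwak \cite{CK}, proved by Choe, Kwak, and Park \cite{CKP}. Ein, Niu, and Park \cite[Problem 6.3]{ENP} posed the problem of extending the theory of secant varieties of curves to sufficiently positive embeddings of varieties of higher dimension. The results on syzygies obtained since then concern the beginning of the resolution. Choi, Lacini, Park, and Sheridan \cite{CLPS} show for smooth $X$ with $n\le2$ or $q\le 3$ that any fixed number of steps is linear if $L$ is sufficiently positive, and Lacini \cite{Lac} gives effective bounds for $q=2$. About the end of the strand less is known. For $q=1$ and smooth $X$, the difference $h^0(L_d)-\lambda_1(X,L_d)$ has order of magnitude $d^{n-1}$ by \cite{EL12} and \cite{Par}. For $q\ge2$ and $n\ge 2$ we are not aware of a general result giving even the order of magnitude.

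We will find the leading term of this difference for all $n$ and $q$. Instead of working with tautological bundles on Hilbert schemes of points, which are singular in general, we regard linear syzygies as symmetric sections on $X^{q+1}$ which vanish along the pairwise diagonals. This leads to a number $\kappa(X,L)$ with $h^0(L)-\lambda_q(X,L)\ge \kappa(X,L)+q$. The main step is the inequality
\[\kappa(X,L)\ge\min\bigl\{\kappa(X,L-Y)+\kappa(Y,L_{|Y})\,,\ h^0(Y,(L-Y)_{|Y})-2q-2\bigr\}\]
for a very ample hypersurface $Y\subset X$. Together with a comparison of $\gamma_q$ on $X$ and on $Y$, it permits an induction on $n$ and $d$ which starts from (\ref{curveformula}). We obtain the following results for all $n\ge2$ and $q\ge1$:
\begin{itemize}
\item The formula
\[\lambda_q(X,L_d)=h^0(L_d)-\frac{\gamma_q(X,A)}{(n-1)!}\,d^{n-1}+o(d^{n-1})\,.\]
In particular, $\gamma_q(X,A)$ is determined by the Betti table of $\sigma_q(X,L_d)$ for any single large $d$.
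\item The better error term $O(d^{n-2})$ if the base loci of the linear systems computing $\gamma_q(X,A)$ lie in a common closed subset of codimension two. For surfaces the error is then bounded.
\item The same formulas for the linear strand of the $q$-th symbolic power of the ideal of $X$.
\end{itemize}
The precise statements are collected in subsection \ref{results}. In contrast to (\ref{curveformula}) they are asymptotic, and we do not determine the exact value of $\lambda_q(X,L_d)$.

\section{Notations and conventions}\label{not}
\begin{enumerate}
\item A variety is an integral projective scheme over $\C$. Line bundles are written additively and identified with Cartier divisors.
\item We fix $q\ge 1$ and set $s:=q+1$ and $[s]:=\{1,\dots,s\}$.
\item For $L$ very ample, $V=\Ho^0(X,L)$, and $R=\Sym V$, we denote the homogeneous ideal of $\sigma_q$ by $I(\sigma_q)\subset R$ and set $K_{p,t}(\sigma_q):=\Tor^R_p(R/I(\sigma_q),\C)_{p+t}$.
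\item We identify $V^{\otimes t}$ with $\Ho^0(X^t,L^{\boxtimes t})$ and, by polarisation, $S^tV$ with the subspace of symmetric sections. The \textit{pairwise diagonals} are the reduced subvarieties $\{x_a=x_b\}\subset X^t$ for $a\ne b$.
\item\label{contr} Let $T=T_1\times\dots\times T_t$ be a product of varieties, $N$ a line bundle on $T$, $M$ a line bundle on $T_a$, and $U\to\Ho^0(T_a,M)$ a linear map. For $y\in T_a$ we write $\iota_y$ for the interior product on $\wedge^*U$ with the evaluation $U\to M(y)\cong\C$. The \textit{contraction of $U$ in the $a$-th variable} is the map
\[\wedge^iU\otimes \Ho^0(T,N)\to\wedge^{i-1}U\otimes\Ho^0(T,N+\pr_a^*M)\quad,\quad \phi\mapsto\bigl(x\mapsto \iota_{x_a}\phi(x)\bigr)\,.\]
We identify $\wedge^*U_1\otimes\wedge^*U_2$ with $\wedge^*(U_1\oplus U_2)$, so that any two contractions anticommute.
\item\label{deg} On a normal variety $X$ of dimension $n$ with an ample line bundle $A$, the degree of a Weil divisor is $\deg D:=A^{n-1}\cdot D$. Subvarieties are polarised by the restriction of $A$. For a rational function $f$ we denote by $\delta(f)$ the degree of its divisor of poles, with $\delta(0)=0$. For $f\neq 0$ this is also the degree of its divisor of zeros. We have $\delta(f+f')\le\delta(f)+\delta(f')$.
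\end{enumerate}

\section{The linear strand on the cartesian product}
\subsection{Equations of secant varieties}
Let $L$ be very ample and $V=\Ho^0(X,L)$. The following is well known (see e.g.\ \cite{SS}).

\begin{lemma}\label{equations}
We have $I(\sigma_q)_t=0$ for $t\le q$. The space $I(\sigma_q)_{s}$ consists of the symmetric sections of $L^{\boxtimes s}$ which vanish on the pairwise diagonals.
\end{lemma}
\begin{proof}
Let $f\in S^tV$ and let $x_1,\dots,x_q$ be points of the affine cone over $X$. The coefficients of $f(c_1x_1+\dots+c_qx_q)$, as a polynomial in the $c_a$, are non-zero multiples of the values of the polarisation of $f$ at the $t$-tuples formed from the $x_a$. Thus, $f\in I(\sigma_q)$ if and only if the corresponding section vanishes at every point of $X^t$ with at most $q$ distinct entries.
\end{proof}

Computing $\Tor_{p-1}^R(I(\sigma_q),\C)$ with the Koszul complex, we get for $p\ge 1$
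\begin{align}\label{kernel}K_{p,q}(\sigma_q)=\ker\bigl(\mathsf d\colon \wedge^{p-1}V\otimes I(\sigma_q)_s\to\wedge^{p-2}V\otimes S^{s+1}V\bigr)\,.\end{align}
Up to a non-zero constant, the differential is given by
\begin{align}\label{diff}(\mathsf d\phi)(x_0,\dots,x_s)=\sum_{a=0}^s\iota_{x_a}\phi(x_0,\dots,\hat x_a,\dots,x_s)\,.\end{align}
Interior products with elements of $V^\vee$ anticommute with $\mathsf d$. Hence, by (\ref{kernel}), the group $K_{p,q}(\sigma_q)$ is non-zero exactly for $1\le p\le\lambda_q(X,L)$.

\subsection{The spaces $Z_i$ and the number $\kappa$}
\begin{defin}
Let $L$ be any line bundle on a variety $X$ and $V=\Ho^0(X,L)$. For $a\in[s]$ we denote by $\partial_a$ the contraction of $V$ in the $a$-th variable of $X^s$. We define
\[Z_i(X,L)\subset\wedge^iV\otimes S^sV\subset \wedge^iV\otimes\Ho^0(X^s,L^{\boxtimes s})\]
as the space of those $\phi$ which vanish on the pairwise diagonals and satisfy $\partial_a\phi=0$ for all $a\in[s]$. Furthermore, we set
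\[\kappa(X,L):=\inf\{h^0(L)-s-i\mid Z_i(X,L)\ne0\}\in\Z\cup\{\infty\}\,.\]
\end{defin}

\begin{prop}\label{sequence}
For $L$ very ample and $i\ge0$ there is an exact sequence
\[0\to K_{i+1,q}(\sigma_q)\to Z_i(X,L)\xrightarrow{\mathsf d}K_{i,q+1}(\sigma_{q+1})\,.\]
In particular, $h^0(L)-\lambda_q(X,L)\ge\kappa(X,L)+q$.
\end{prop}
\begin{proof}
Let $\phi\in\wedge^iV\otimes I(\sigma_q)_s$. We restrict (\ref{diff}) to the diagonal $x_0=x_1$. The summands with $a\ge2$ vanish by lemma \ref{equations}, and the other two both give $\partial_1\phi$. Since $\phi$ and $\mathsf d\phi$ are symmetric, it follows that $\phi\in Z_i(X,L)$ if and only if $\mathsf d\phi$ vanishes on the pairwise diagonals of $X^{s+1}$. By lemma \ref{equations} for $q+1$, this means that $\mathsf d\phi\in\wedge^{i-1}V\otimes I(\sigma_{q+1})_{s+1}$. Now the sequence follows from (\ref{kernel}) and $\mathsf d^2=0$. For the inequality take $i=\lambda_q(X,L)-1$.
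\end{proof}

\subsection{Curves}
We use the following part of the main theorem of \cite{CKP}. There it is stated for the section ring of $\sigma_q$, which equals $R/I(\sigma_q)$ by \cite{ENP}.

\begin{theorem}[\cite{CKP}]\label{ckp}
Let $C$ be a smooth projective curve of genus at least $2$ and $q\ge1$. If $\deg L$ is sufficiently large, then $K_{p,q}(\sigma_q(C,L))\ne0$ if and only if $1\le p\le h^0(L)-q-\gamma_q(C)$.
\end{theorem}

\begin{cor}\label{curve}
In this situation, $\kappa(C,L)\ge\gamma_q(C)$ for $\deg L$ sufficiently large.
\end{cor}
\begin{proof}
Let $Z_i(C,L)\ne0$. By proposition \ref{sequence} and theorem \ref{ckp} for $q$ and $q+1$, we have $i+1\le h^0(L)-q-\gamma_q(C)$ or $i\le h^0(L)-s-\gamma_{q+1}(C)$. Since $\gamma_{q+1}(C)\ge\gamma_q(C)$, both cases give $h^0(L)-s-i\ge\gamma_q(C)$.
\end{proof}

\section{Restriction of the $Z_i$ to a hypersurface}
In this section let $X$ be a variety of dimension at least two and $Y\subset X$ an integral very ample divisor with equation $g$. Let $L$ be a line bundle such that $L':=L-Y$ and $L'':=L-2Y$ satisfy $\Ho^1(X,L')=\Ho^1(X,L'')=0$. We set
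\[V:=\Ho^0(X,L)\,,\quad V':=\Ho^0(X,L')\,,\quad v'':=h^0(X,L'')\,,\quad w:=h^0(Y,L_{|Y})\,,\quad h:=h^0(Y,L'_{|Y})\,.\]
Then $\dim V=w+\dim V'$ and $\dim V'=h+v''$. Since $\reg_Y(Y)$ has a non-zero section, we also have $h\le w$.

\subsection{Decomposition of the contractions}
We choose a splitting $V=W\oplus gV'$. Restriction identifies $W$ with $\Ho^0(Y,L_{|Y})$. Filtrations of $\wedge^iV$ of this kind are used in \cite{EL12} to construct syzygies; here they will serve to prove vanishing. Every $\phi\in Z_i(X,L)$ decomposes as
\[\phi=\sum_j\phi_j\quad,\quad\phi_j\in\wedge^{i-j}W\otimes\wedge^jV'\otimes\Ho^0(X^s,L^{\boxtimes s})\,,\]
and each $\phi_j$ is symmetric and vanishes on the pairwise diagonals. Let $\alpha_a$ and $\beta_a$ be the contractions of $W$ and $V'$ in the $a$-th variable, and let $g_a:=\pr_a^*g$. Then $\partial_a=\alpha_a+g_a\beta_a$, so that
\begin{align}\label{components}\alpha_a\phi_j+g_a\beta_a\phi_{j+1}=0\quad\text{for all $j\in\Z$ and $a\in[s]$}\,.\end{align}

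\subsection{The inequality for $\kappa$}
Let $0\ne\phi\in Z_i(X,L)$ and $k:=\dim V-s-i$. In the next three lemmas we assume that $k\le h-2s$. Let $j$ be minimal with $\phi_j\ne0$, and let $b:=i-j\le w$. The assumption gives
\begin{align}\label{large}b+(j-v'')=w+h-s-k\ge w+s\,.\end{align}
We will see that $\phi_j$ yields a cycle for $(X,L')$ and that $\phi_{j+s}$ yields a cycle for $(Y,L_{|Y})$. The tool is lemma \ref{Green} of the appendix. Note that the kernels of the restriction maps of $W$ and $V'$ to $Y$ have dimensions $0$ and $v''$ respectively.

\begin{lemma}\label{divide}
We have $\phi_j=g_1\cdots g_s\psi$ for a non-zero $\psi\in\wedge^bW\otimes Z_j(X,L')$.
\end{lemma}
\begin{proof}
Since $\phi_{j-1}=0$, equation (\ref{components}) gives $\beta_a\phi_j=0$. It also shows that $\alpha_a\phi_j$ vanishes on $\{x_a\in Y\}$. Thus, the restriction of $\phi_j$ to $\{x_a\in Y\}$ is annihilated by both $\alpha_a$ and $\beta_a$. If it were non-zero, lemma \ref{Green} in the $a$-th variable, with $T=Y$ and $N=L_{|Y}$, would give $b+(j-v'')<w$. This contradicts (\ref{large}).

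Hence, the coefficients of $\phi_j$ lie in $(gV')^{\otimes s}$ and we can write $\phi_j=g_1\cdots g_s\psi$. The section $\psi$ is symmetric and annihilated by all $\beta_a$. It vanishes on the pairwise diagonals, because these are integral and $g_1\cdots g_s$ does not vanish identically on any of them.
\end{proof}

\begin{lemma}\label{survive}
The restriction of $\alpha_s\cdots\alpha_1\psi$ to $Y^s$ is non-zero.
\end{lemma}
\begin{proof}
For $0\le a\le s$ let
\[\psi_a\in\wedge^{b-a}W\otimes\wedge^jV'\otimes\Ho^0(Y,L'+L)^{\otimes a}\otimes\Ho^0(X,L')^{\otimes (s-a)}\]
be the restriction of $\alpha_a\cdots\alpha_1\psi$ to $Y^a\times X^{s-a}$. We have $\psi_0=\psi\neq0$. Assume that $\psi_{a-1}\ne0$ for some $a\in[s]$, and let $\chi$ be its restriction to $\{x_a\in Y\}$. As contractions anticommute, $\beta_a$ annihilates $\psi_{a-1}$ and $\chi$.

Suppose that $\chi=0$. Then $\psi_{a-1}/g_a$ is non-zero, is annihilated by $\beta_a$, and has coefficients in $\Ho^0(X,L'')$ in the $a$-th variable. Lemma \ref{Green} with $T=X$, $N=L''$, and the single space $V'$ gives $j<v''$. But $j\ge v''+s$ by (\ref{large}) and $b\le w$. Hence $\chi\ne0$.

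Now suppose that $\psi_a=\alpha_a\chi$ is zero. Then lemma \ref{Green}, applied to $\chi$ with $T=Y$ and $N=L'_{|Y}$, gives
\[(b-a+1)+(j-v'')<h\le w\,.\]
Since $a\le s$, this again contradicts (\ref{large}). Thus $\psi_a\ne0$, and the assertion follows by induction.
\end{proof}

\begin{lemma}\label{restrict}
The restriction of $\phi_{j+s}$ to $Y^s$ is a non-zero element of $Z_{b-s}(Y,L_{|Y})\otimes\wedge^{j+s}V'$.
\end{lemma}
\begin{proof}
The restriction is symmetric and vanishes on the pairwise diagonals. By (\ref{components}) it is annihilated by all $\alpha_a$. Using (\ref{components}) once for each variable, we get
\[g_1\cdots g_s\,\beta_1\cdots\beta_s\phi_{j+s}=\pm\alpha_s\cdots\alpha_1\phi_j\,.\]
Division by $g_1\cdots g_s$ gives $\beta_1\cdots\beta_s\phi_{j+s}=\pm\alpha_s\cdots\alpha_1\psi$. By lemma \ref{survive} the right-hand side does not vanish on $Y^s$. Hence, neither does $\phi_{j+s}$.
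\end{proof}

\begin{prop}\label{superadd}
Under the assumptions of this section,
\[\kappa(X,L)\ge\min\bigl\{\kappa(X,L')+\kappa(Y,L_{|Y})\,,\ h-2s\bigr\}\,.\]
\end{prop}
\begin{proof}
Let $Z_i(X,L)\ne0$ with $k=\dim V-s-i\le h-2s$. Lemma \ref{divide} gives $\dim V'-s-j\ge\kappa(X,L')$, and lemma \ref{restrict} gives $w-b=w-s-(b-s)\ge\kappa(Y,L_{|Y})$. The sum of the two left-hand sides is $k$.
\end{proof}

\section{Linear systems on a hypersurface of large degree}
Let $X$ be a normal variety of dimension $n\ge2$ and $A$ an ample line bundle. We set $\nu:=A^n$ and $\gamma:=\gamma_q(X,A)$. Fix a resolution of singularities $\rho\colon\tilde X\to X$ and let $H:=\rho^*A$. Let $mA$ be very ample and $Y\in|mA|$ general. By the theorems of Bertini and Seidenberg, $Y$ is a normal variety and $\tilde Y:=\rho^{-1}(Y)$ is a resolution of $Y$. By the projection formula, the degrees $\delta$ of rational functions can be computed on $\tilde X$ and $\tilde Y$ using $H$.

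\begin{remark}\label{nozero}
Since $\deg Y=m\nu$, a non-zero $F\in\C(X)$ with $\delta(F)<m\nu$ has neither a zero nor a pole along $Y$.
\end{remark}

\subsection{Extension of rational functions}
That pencils of small degree extend from a positive divisor goes back to Serrano \cite{Ser}. The proof below follows the vector bundle method of Reider, as used for this purpose in \cite{Laz} and \cite{Pao}. We need Bogomolov's inequality in the following form (see \cite[Theorem 3.2]{Lan}, which allows nef polarisations): a torsion-free sheaf $E$ of rank two on $\tilde X$ which is slope semistable with respect to $H$ satisfies $(4c_2(E)-c_1(E)^2)\cdot H^{n-2}\ge0$.

\begin{lemma}\label{extend}
Let $0<t\le m\nu/2$. Every $f\in\C(Y)$ with $\delta(f)<t(m-t/\nu)$ is the restriction of an $F\in\C(X)$ with $\delta(F)<t$.
\end{lemma}
\begin{proof}
We may assume that $f$ is not constant. Let $G$ be its divisor of poles on $\tilde Y$ and
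\[E:=\ker\bigl(\reg_{\tilde X}^{\oplus2}\xrightarrow{(1,f)}\reg_{\tilde Y}(G)\bigr)\,.\]
This is a reflexive sheaf of rank two. The cokernel of $(1,f)$ is supported in codimension at least three in $\tilde X$. Thus, $c_1(E)=-mH$ and $c_2(E)\cdot H^{n-2}=\delta(f)$. Since $\delta(f)<t(m-t/\nu)\le m^2\nu/4$, the sheaf $E$ is not semistable. A saturated destabilising subsheaf is reflexive of rank one, hence invertible. So there is an exact sequence
\[0\to\reg_{\tilde X}(-D)\to E\to\mathcal I_Z(D-mH)\to0\]
with $Z$ of codimension at least two and $c:=D\cdot H^{n-1}<m\nu/2$. Computing $c_2(E)$ from this sequence and using the Hodge index theorem, we get
\[\delta(f)\ge D\cdot(mH-D)\cdot H^{n-2}\ge c(m-c/\nu)\,.\]
The function $x(m-x/\nu)$ is increasing for $x\le m\nu/2$. Hence $c<t$.

The inclusion $\reg_{\tilde X}(-D)\subset\reg_{\tilde X}^{\oplus2}$ is given by sections $u_0,u_1$ of $\reg_{\tilde X}(D)$, not both zero, with $u_0+u_1f=0$ on $\tilde Y$. No non-zero section of $\reg_{\tilde X}(D)$ vanishes on $\tilde Y$, because $(D-\tilde Y)\cdot H^{n-1}<0$. Thus $u_1$ is non-zero on $\tilde Y$. The function $F:=-u_0/u_1$ restricts to $f$ and has $\delta(F)\le c<t$.
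\end{proof}

\subsection{Comparison of the numbers $\gamma_q$}
\begin{defin}\label{systems}
A \textit{$q$-system} on a normal polarised variety is a space $\Lambda$ of rational functions with $\dim\Lambda=q+1$ and $1\in\Lambda$. Its \textit{degree} is the degree of the smallest divisor $D_\Lambda$ with $\Lambda\subset\Ho^0(\reg(D_\Lambda))$. Note that $D_\Lambda$ is the divisor of poles of a general element of $\Lambda$, and that $\gamma_q$ is the least degree of a $q$-system. We call the $q$-systems of degree $\gamma_q$ \textit{minimal}. We say that condition $(B_q)$ holds if there is one closed subset of codimension at least two outside of which the rational maps to $\P^q$ given by all minimal $q$-systems are defined.
\end{defin}

For example, $(B_q)$ holds if the minimal $q$-systems define only finitely many linear systems of divisors.

\begin{lemma}\label{extendsystem}
Let $0<t\le m\nu/3$. Every $q$-system $\Lambda$ on $Y$ of degree less than $t(m-t/\nu)$ is the restriction of a $q$-system on $X$ of degree less than $t$.
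\end{lemma}
\begin{proof}
By lemma \ref{extend}, every $f\in\Lambda$ has an extension $\hat f$ with $\delta(\hat f)<t$. A linear combination of at most three such extensions has $\delta<m\nu$. By remark \ref{nozero} it is zero as soon as its restriction to $Y$ is zero. Hence $\hat f$ is unique and $f\mapsto\hat f$ is linear. Its image is a $q$-system, all of whose elements have $\delta<t$.
\end{proof}

\begin{prop}\label{gamma}
Let $m>3(\gamma+1)^2$.
\begin{enumerate}
\item We have $\gamma_q(Y,A_{|Y})\ge m\gamma-\gamma^2/\nu$.
\item If $X$ satisfies $(B_q)$, then $\gamma_q(Y,A_{|Y})=m\gamma$ and $Y$ satisfies $(B_q)$.
\end{enumerate}
\end{prop}
\begin{proof}
The first assertion is lemma \ref{extendsystem} with $t=\gamma$.

For the second let $B\subset X$ be a closed subset as in $(B_q)$, enlarged so that it contains the singular locus. Since $Y$ is general, $B\cap Y$ has codimension at least two in $Y$. A minimal $q$-system $\Lambda$ on $X$ restricts to a $q$-system on $Y$ by remark \ref{nozero}. It generates the line bundle $\reg(D_\Lambda)$ on $X\setminus B$. Hence its restriction defines a morphism on $Y\setminus B$ and has degree $A^{n-2}\cdot Y\cdot D_\Lambda=m\gamma$. Conversely, for $t=\gamma+1$ we have $t(m-t/\nu)>m\gamma$. Thus, by lemma \ref{extendsystem}, every $q$-system on $Y$ of degree at most $m\gamma$ is the restriction of a minimal one on $X$.
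\end{proof}

\section{The length of the linear strand}
In this section let $X$ be a normal variety of dimension $n\ge2$, let $A$ be ample, and let $L_d=dA+P$ for a line bundle $P$. As before, $\gamma=\gamma_q(X,A)$ and $\nu=A^n$.

\subsection{Determinantal syzygies}
The lower bound for $\lambda_q$ comes from the same classical construction as for curves.

\begin{prop}\label{nonvanishing}
We have $h^0(L_d)-\lambda_q(X,L_d)\le\frac{\gamma}{(n-1)!}d^{n-1}+O(d^{n-2})$.
\end{prop}
\begin{proof}
Let $u_0,\dots,u_q$ be a basis of a minimal $q$-system $\Lambda$ and $D=D_\Lambda$. Let $w_1,\dots,w_e$ be a basis of $\Ho^0(X,L_d\otimes\reg_X(-D))$, where $d$ is so large that $e>q$. Since $X$ is normal, the products $u_aw_b$ are sections of $L_d$. They form a $(q+1)\times e$ matrix of linear forms which has rank at most one on $X$, hence rank at most $q$ on $\sigma_q$. So the ideal $J$ of its maximal minors is contained in $I(\sigma_q)$.

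The matrix is $1$-generic, because a product of non-zero rational sections is non-zero. Therefore the Eagon--Northcott complex is the minimal free resolution of $R/J$ (see \cite[Theorem 6.4]{Eis}). This gives $\Tor_p^R(R/J,\C)_{p+q}\ne0$ for $1\le p\le e-q$. This group is the kernel of $\mathsf d$ on $\wedge^{p-1}V\otimes J_s$, so it is a subspace of $K_{p,q}(\sigma_q)$ by (\ref{kernel}). Hence $\lambda_q(X,L_d)\ge e-q$. Finally, by Serre vanishing we have for $d\gg0$
\[h^0(L_d)-e=\chi(D,L_{d|D})=\frac{\gamma}{(n-1)!}d^{n-1}+O(d^{n-2})\,.\qedhere\]
\end{proof}

\subsection{The growth of $\kappa$}
\begin{lemma}\label{sum}
Let $mA$ be very ample and $Y\in|mA|$ integral. Let $G\colon\Z\to\R$ be a function such that for $d\gg0$
\[G(d)-G(d-m)\le\kappa(Y,L_{d|Y})\quad,\quad G(d)\le h^0(Y,L_{d-m|Y})-2s\,.\]
Then there is a constant $c$ with $\kappa(X,L_d)\ge G(d)-c$ for $d\gg0$.
\end{lemma}
\begin{proof}
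Choose $d_0$ such that for $d\ge d_0$ both inequalities hold and $\Ho^1(L_{d-m})=\Ho^1(L_{d-2m})=0$. Choose $c\ge0$ such that the assertion holds for $d_0-m\le d<d_0$. For $d\ge d_0$ it then follows by induction from proposition \ref{superadd}.
\end{proof}

\begin{prop}\label{vanishing}
We have $\kappa(X,L_d)\ge\frac{\gamma}{(n-1)!}d^{n-1}-o(d^{n-1})$. If $(B_q)$ holds, the error term can be replaced by $O(d^{n-2})$.
\end{prop}
\begin{proof}
We use induction on $n$. Let $m>3(\gamma+1)^2$ be such that $mA$ is very ample, and let $Y\in|mA|$ be general. If $n=2$ we also take $m$ so large that the smooth curve $Y$ has genus at least two. Since
\[h^0(Y,L_{d-m|Y})=\frac{m\nu}{(n-1)!}d^{n-1}+O(d^{n-2})\]
and $m\nu>\gamma$, the second condition of lemma \ref{sum} holds for all the functions $G$ used below.

Let $0<\theta<\gamma$, and choose $m$ so large that moreover $m\theta<m\gamma-\gamma^2/\nu$. Then $m\theta<\gamma_q(Y,A_{|Y})$ by proposition \ref{gamma}. By corollary \ref{curve} if $n=2$, and by induction if $n\ge3$, we have
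\[\kappa(Y,L_{d|Y})\ge\frac{\gamma_q(Y,A_{|Y})}{(n-2)!}d^{n-2}-o(d^{n-2})\,.\]
For $G(d):=\frac\theta{(n-1)!}d^{n-1}$ the polynomial $G(d)-G(d-m)$ has leading term $\frac{m\theta}{(n-2)!}d^{n-2}$. So lemma \ref{sum} applies and gives $\kappa(X,L_d)\ge G(d)-c$. As $\theta<\gamma$ was arbitrary, the first assertion follows.

Now assume $(B_q)$. Then $Y$ satisfies $(B_q)$ and $\gamma_q(Y,A_{|Y})=m\gamma$. If $n=2$, corollary \ref{curve} gives $\kappa(Y,L_{d|Y})\ge m\gamma$ for $d\gg 0$, and we apply lemma \ref{sum} to $G(d)=\gamma d$. If $n\ge3$, we have by induction
\[\kappa(Y,L_{d|Y})\ge\frac{m\gamma}{(n-2)!}d^{n-2}-c_1d^{n-3}\]
for some constant $c_1$ and $d\gg0$. Then lemma \ref{sum} applies to $G(d)=\frac{\gamma}{(n-1)!}d^{n-1}-c_2d^{n-2}$ with $c_2$ sufficiently large.
\end{proof}

\subsection{Final results}\label{results}
\begin{theorem}\label{main}
Let $X$ be a normal complex projective variety of dimension $n\ge2$, let $A$ be an ample and $P$ an arbitrary line bundle on $X$, and let $L_d=dA+P$. Then for every $q\ge1$ the length of the linear strand of $\sigma_q(X,L_d)$ is
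\[\lambda_q(X,L_d)=h^0(L_d)-\frac{\gamma_q(X,A)}{(n-1)!}\,d^{n-1}+o(d^{n-1})\quad\text{as $d\to\infty$}\,.\]
If condition $(B_q)$ of definition \ref{systems} holds, the error term is $O(d^{n-2})$.
\end{theorem}
\begin{proof}
One inequality is proposition \ref{nonvanishing}. The other follows from propositions \ref{sequence} and \ref{vanishing}.
\end{proof}

\begin{cor}
For $d\gg0$ the number $\gamma_q(X,A)$ is the integer closest to
\[\frac{(n-1)!}{d^{n-1}}\bigl(h^0(L_d)-\lambda_q(X,L_d)\bigr)\,.\]
\end{cor}

\begin{cor}
Let $I^{(q)}\subset R$ be the $q$-th symbolic power of the ideal of $X$ in the embedding by $L_d$. Then the largest $p$ with $\Tor_p^R(R/I^{(q)},\C)_{p+q}\ne0$ is given by the formula of theorem \ref{main}.
\end{cor}
\begin{proof}
By the theorem of Zariski and Nagata, a form lies in $I^{(q)}$ if and only if all its derivatives of order less than $q$ vanish on $X$. As $X$ lies in no hyperplane, $I^{(q)}$ is zero in degrees at most $q$. A form of degree $s$ lies in $I^{(q)}$ if and only if its polarisation vanishes whenever two of the arguments are the same point of the cone over $X$. Since this cone spans $V^\vee$, lemma \ref{equations} gives $I^{(q)}_s=I(\sigma_q)_s$ (compare \cite{SS}). Thus, both linear strands are given by (\ref{kernel}).
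\end{proof}

\begin{cor}\label{Veronese}
Let $n\ge 2$ and let $a$ be the least integer with $\binom{n+a}{n}\ge q+1$. Then the secant varieties of the Veronese varieties satisfy
\[\lambda_q(\P^n,\reg(d))=\binom{n+d-a}{n}+o(d^{n-1})\,.\]
If $\binom{n+a}n=q+1$, the error term is $O(d^{n-2})$.
\end{cor}
\begin{proof}
We have $\gamma_q(\P^n,\reg(1))=a$ and $\binom{n+d}n-\binom{n+d-a}n=\frac a{(n-1)!}d^{n-1}+O(d^{n-2})$. If $\binom{n+a}n=q+1$, every minimal $q$-system defines the complete linear system $|\reg(a)|$, so $(B_q)$ holds.
\end{proof}

Thus, up to the error term, the length of the strand is already attained by the maximal minors of $q+1$ rows of a single catalecticant matrix.

\appendix
\section{Green's vanishing theorem for two contractions}
The following is a variant of \cite[Theorem 3.a.1]{Gre}, which is the case of a single space with $c_1=0$.

\begin{lemma}\label{Green}
Let $M_1,M_2,N$ be line bundles on a variety $T$, and let $U_1,U_2,E$ be finite-dimensional vector spaces. For $r=1,2$ let $U_r\to\Ho^0(T,M_r)$ be a linear map whose kernel has dimension $c_r$. If
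\[0\ne\chi\in\wedge^{i_1}U_1\otimes\wedge^{i_2}U_2\otimes\Ho^0(T,N)\otimes E\]
is annihilated by the contractions of both $U_1$ and $U_2$, then
\[(i_1-c_1)+(i_2-c_2)<h^0(T,N)\,.\]
The case of a single space is obtained by setting $U_2=0$ and $i_2=0$.
\end{lemma}
\begin{proof}
Applying a suitable functional on $E$, we may assume $E=\C$. We show by induction on $i_1+i_2$ that $(i_1-c_1)+(i_2-c_2)<\dim F$ for every subspace $F\subset\Ho^0(T,N)$ which contains the coefficients of $\chi$. If $i_1\le c_1$ and $i_2\le c_2$, this holds because $F\ne0$.

Otherwise let, say, $i_1>c_1$. The evaluations at the points of $T$ span the annihilator of the kernel of $U_1\to\Ho^0(T,M_1)$, and the $i_1$-th exterior power of this kernel is zero. Hence the interior product $\iota_y\chi$ in the first factor is non-zero for some, and thus for a general, point $y\in T$. It is again annihilated by both contractions. Its value at $y$ is $\iota_y\chi(y)=0$, so its coefficients lie in the subspace of $F$ of sections vanishing at $y$. For general $y$ this subspace has dimension $\dim F-1$. Now the induction hypothesis for $\iota_y\chi$ gives the claim.
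\end{proof}

When the lemma is applied in one variable of a product, the spaces of sections in the other variables, as well as any exterior power which is not contracted, are absorbed in $E$.

\end{document}
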